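\documentclass[10pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{bm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Symmetric ground states for a nucleon: a short proof]{A short proof of the existence of symmetric ground states for a mean-field model for a nucleon}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and elementary proof of the theorem of Esteban and Rota Nodari on the existence of symmetric ground states for a nucleon in the nonrelativistic limit of the $\sigma$-$\omega$ model. The quotient of the two radial components of the wave function solves a Riccati equation whose source term is governed by the energy. A connectedness argument traps this quotient between two explicit functions. This gives at once the global existence, the signs and the exponential decay of the solution, for the whole range of parameters.
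\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the existence theorem of Esteban and Rota Nodari \cite{ER} for ground states of a mean-field model for a nucleon. We prove it with no tools beyond the Cauchy--Lipschitz theory and the connectedness of an interval. The proof also provides explicit pointwise bounds on the solution.

In relativistic mean-field theory, nucleons are Dirac particles which move in classical meson fields (see \cite{ring}). The $\sigma$-$\omega$ model \cite{walecka} retains two of these fields, one attractive and one repulsive. Both are large in the regime relevant to nuclear physics, but they nearly cancel. For a single nucleon, the formal nonrelativistic limit computed in \cite{ER} is
\begin{equation}\label{eqspinor}
\left\{
\begin{aligned}
&i\bm{\sigma}\cdot\nabla\chi+|\chi|^2\varphi-a|\varphi|^2\varphi+b\varphi=0,\\
&-i\bm{\sigma}\cdot\nabla\varphi+\left(1-|\varphi|^2\right)\chi=0.
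\end{aligned}
\right.
\end{equation}
Here $\varphi,\chi:\mathbb{R}^3\to\mathbb{C}^2$, and $\bm\sigma$ is the vector of Pauli matrices. The parameter $a>0$ comes from the masses and the coupling constants, and $b>0$ from the binding energy. For spinors given in spherical coordinates by
$$
\varphi=g(r)\begin{pmatrix}1\\0\end{pmatrix},\qquad
\chi=if(r)\begin{pmatrix}\cos\vartheta\\ e^{i\phi}\sin\vartheta\end{pmatrix},
$$
with $f$ and $g$ real, \eqref{eqspinor} reduces to the following system for $r>0$:
\begin{equation}\label{eqrad}
\left\{\begin{aligned}
f'+\frac{2}{r}f&=g(f^2-a g^2+b),\\
g'&=f(1-g^2).
\end{aligned}\right.
\end{equation}
We prove Theorem 1.1 of \cite{ER} in the following form, in which \eqref{eqdecay} is the original estimate and \eqref{eqexplicit} is an addition.

\begin{thm}\label{thmmain}
Assume that $a>2b>0$. Then \eqref{eqrad} has a solution $(f,g)\in\mathcal{C}^1([0,+\infty),\mathbb{R}^2)$ with $f(0)=0$ which satisfies, for some constant $C$ and all $r>0$,
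\begin{equation}\label{eqdecay}
0<-f(r),\,g(r)\le C\exp(-K_{a,b}\,r),\qquad K_{a,b}=\min\left\{\frac b2,\frac{2a-b}{2a}\right\}.
\end{equation}
More precisely, $x=g(0)$ belongs to $(0,1)$ and, for all $r>0$,
\begin{equation}\label{eqexplicit}
\begin{gathered}
\sqrt b\,\coth(\sqrt b\,r)-\frac1r\le-\frac{f(r)}{g(r)}\le\sqrt{\frac a2}\,,\\
g(r)\le\frac{x}{\sqrt{1-x^2}}\,\frac{\sqrt b\,r}{\sinh(\sqrt b\,r)}\,.
\end{gathered}
\end{equation}
\end{thm}

The condition $a>2b$ is necessary \cite[Proposition 2.1]{ER}. The proof in \cite{ER} is a shooting argument modelled on that of Cazenave and V\'azquez \cite{CV}. Its longest part shows that the critical value of $g(0)$ is smaller than $1$, and it relies on a limiting autonomous system and on a winding number estimate. Later works deal with excited states \cite{LTR}, with minimizers of prescribed mass \cite{ER2}, and with the one-dimensional problem, which can be solved explicitly \cite{KR}.

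The simplest earlier route to the theorem that we know of starts from an observation of Lewin and Rota Nodari \cite{LR}: the function $u=\arcsin g$ solves a semilinear scalar field equation. One can then apply the theorem of Berestycki and Lions \cite{BL}, as Bahhi, Lampart and Rota Nodari \cite{BLR} do for a larger family of models. The difficulty is then contained in that theorem, whose proof uses constrained minimization, symmetrization, compactness and elliptic regularity. One can also treat the equation for $u$ by the shooting method of Coleman \cite{coleman} and of Berestycki, Lions and Peletier \cite{BLP}. This calls for separate arguments to produce a solution which crosses zero, to exclude monotone convergence to the equilibrium $g=\sqrt{b/a}$ (see \cite[Section 2.3]{LR}), and to obtain the exponential decay.

We use instead the unknown $w=-f/g$, and the identity
\begin{equation}\label{eqidentity}
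w'+\frac2r\,w+w^2=b+\frac{4H}{g^2},
\end{equation}
where $H$ is the energy of \eqref{eqrad}. We say that a solution undershoots if $H<0$ somewhere, and that it overshoots if $w>\sqrt{a/2}$ somewhere. Both conditions are open because they are strict inequalities, and an overshooting solution is known in closed form. For a solution which does neither, \eqref{eqidentity} becomes a Riccati inequality with a constant right-hand side, and integrating it gives \eqref{eqexplicit}. No limit at infinity has to be identified, and no compactness or oscillation argument is needed.

Several ingredients are borrowed. The energy identity, the explicit solution with $g\equiv1$, and the crossing argument for the line $-f=\sqrt{a/2}\,g$ come from \cite{ER} (Lemma 2.4, Remark 2 and Lemma 3.6 of the arXiv version). We prove them again below. Shooting between two disjoint open sets is the scheme of \cite{coleman,BLP}. Sorting initial data by the sign of the energy is common for Dirac systems (see for instance \cite{borrelli}), and passing to a quotient is the classical Riccati substitution. Our contribution is the identity \eqref{eqidentity}, which we have not seen in earlier work, and the choice of shooting sets which exploits it.

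Section \ref{auxiliary} contains the change of unknowns and two elementary lemmas. Theorem \ref{thmmain} is proved in Section \ref{existence}. In Section \ref{qualitative}, which is not needed for the proof, we read the Saxon--Woods shape of the density from \eqref{eqexplicit}.

\section{Change of unknowns and auxiliary results}\label{auxiliary}

Throughout the paper, $a>2b>0$.

\begin{prop}\label{propriccati}
Let $(w,g)$ solve
\begin{equation}\label{eqriccati}
\left\{\begin{aligned}
w'+\frac2r\,w+w^2&=b+E,\\
g'&=-wg(1-g^2),
\end{aligned}\right.
\end{equation}
where
\begin{equation}\label{eqE}
E=a-2b+(1-g^2)(2w^2-a).
\end{equation}
Then $(f,g)$, with $f=-wg$, solves \eqref{eqrad}. Its energy $H=\frac12f^2(1-g^2)+\frac a4g^4-\frac b2g^2$ satisfies
\begin{equation}\label{eqenergy}
H=\frac14\,g^2E,\qquad H'=-\frac2r\,f^2(1-g^2).
\end{equation}
\end{prop}

\begin{proof}
Expanding \eqref{eqE} gives $E=2w^2(1-g^2)+ag^2-2b$, whence $4H=g^2E$. Clearly $g'=f(1-g^2)$, and
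$$
f'+\frac2r\,f=-g\,(b+E-w^2)+w^2g(1-g^2)=g\,(w^2g^2-ag^2+b).
$$
This is \eqref{eqrad}. Finally,
$$
H'=f(1-g^2)f'-g(f^2-ag^2+b)g'=g'f'-\Big(f'+\frac2r\,f\Big)g'=-\frac2r\,fg',
$$
which is the second formula in \eqref{eqenergy}.
\end{proof}

From now on we work with \eqref{eqriccati}. Its Cauchy problem at $r=0$ is handled in the standard way (compare \cite{CV}).

\begin{lem}\label{lemcauchy}
For each $x\in(0,1]$, the system \eqref{eqriccati} has a unique maximal solution $(w_x,g_x)\in\mathcal C^1([0,R_x),\mathbb R^2)$ starting from $(0,x)$. If it is bounded, then $R_x=+\infty$. If $r<R_x$, then $y\mapsto(w_y(r),g_y(r))$ is defined and continuous near $x$. Moreover, $0<g_x<1$ if $x<1$, and $g_1\equiv1$.
\end{lem}

\begin{proof}
With the polynomials $P=b+E-w^2$ and $Q=-wg(1-g^2)$, the problem reads
$$
w(r)=\int_0^r\frac{s^2}{r^2}\,P(w(s),g(s))\,ds,\qquad g(r)=x+\int_0^rQ(w(s),g(s))\,ds.
$$
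Since $s^2/r^2\le1$, the right-hand sides define, for small $\tau$ and uniformly in $x$, a contraction of the closed ball of radius $2$ in $\mathcal C([0,\tau],\mathbb R^2)$. The fixed point is therefore continuous in $x$. It is $\mathcal C^1$ up to $r=0$, because $w/r$ and $w'=P-2w/r$ both tend to $P(0,x)/3$. For $r\ge\tau$ the system is regular, and the usual theorems on continuation and continuous dependence apply. The last assertion holds because $g$ and $1-g$ each solve a linear homogeneous equation with a coefficient continuous on $[0,R_x)$.
\end{proof}

Next, for $c>0$, let
$$
v_c(r)=\frac{d}{dr}\log\frac{\sinh(cr)}{cr}=c\coth(cr)-\frac1r.
$$
This function is smooth on $[0,+\infty)$, with $v_c(0)=0$. It is positive for $r>0$, since $\tanh t<t$ for $t>0$. It tends to $c$ at infinity, and it solves $v_c'+\frac2rv_c+v_c^2=c^2$.

\begin{lem}\label{lemcomparison}
If $w\in\mathcal C^1([0,R))$ and $w'+\frac2rw+w^2\ge c^2$ on $(0,R)$, then $w\ge v_c$ on $[0,R)$.
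\end{lem}

\begin{proof}
Put $m(r)=r^2\exp\int_0^r(w+v_c)\,ds$. The function $m\,(w-v_c)$ vanishes at $0$, and its derivative is $m\,(w'+\frac2rw+w^2-c^2)\ge0$.
\end{proof}

\section{Existence of solutions}\label{existence}

We now prove Theorem \ref{thmmain}. Let $H_x$ be the energy associated with $(w_x,g_x)$. It is non-increasing, by \eqref{eqenergy} and because $0<g_x\le1$. Set $k=\sqrt{a/2}$ and
\begin{align*}
I&=\{x\in(0,1]\;;\;H_x(r)<0\text{ for some }r\in[0,R_x)\},\\
J&=\{x\in(0,1]\;;\;w_x(r)>k\text{ for some }r\in[0,R_x)\}.
\end{align*}
The first two steps show that these sets cannot cover $(0,1]$. The third shows that any remaining initial value gives a ground state.

\medskip
\noindent\textit{Step $1$.} $I$ and $J$ are nonempty and open in $(0,1]$.
\smallskip

Openness follows from the continuous dependence in Lemma \ref{lemcauchy}. Since $H_x(0)=\frac14x^2(ax^2-2b)$, every small $x$ belongs to $I$. When $g=1$ we have $b+E=a-b$, so that $(w_1,g_1)=(v_{\sqrt{a-b}}\,,1)$ on $[0,+\infty)$. Thus $w_1$ tends to $\sqrt{a-b}$, which exceeds $k$ because $a>2b$. Hence $1\in J$.

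\medskip
\noindent\textit{Step $2$.} $I$ and $J$ are disjoint.
\smallskip

Let $x\in J$, say $w_x(r_0)>k$. At any point where $w_x=k$, \eqref{eqE} gives $E=a-2b$, and so
$$
w_x'(r)=\frac{a-2b}{2}-\frac{2k}{r}.
$$
The right-hand side is strictly increasing in $r$. Since $w_x(0)=0$, the first such point lies before $r_0$, and $w_x'\ge0$ there. Therefore $w_x'>0$ at all the later ones. A first return to the value $k$ after $r_0$ would require $w_x'\le0$, so $w_x>k$ on $[r_0,R_x)$. By \eqref{eqE} and \eqref{eqenergy}, $H_x>0$ on this interval. Being non-increasing, $H_x$ is positive on $[0,r_0]$ too. Hence $x\notin I$.

\medskip
\noindent\textit{Step $3$.} End of the proof.
\smallskip

As $(0,1]$ is connected, it contains some $x\notin I\cup J$, and $x<1$ because $1\in J$. Write $(w,g)=(w_x,g_x)$. Since $x\notin I$ and $g>0$, we have $E\ge0$, so Lemma \ref{lemcomparison} applies with $c=\sqrt b$. Together with $x\notin J$, this gives
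\begin{equation}\label{eqtrap}
0<v_{\sqrt b}(r)\le w(r)\le k\qquad\text{for }0<r<R_x.
\end{equation}
In particular $(w,g)$ is bounded, and $R_x=+\infty$. The second equation of \eqref{eqriccati} says that the logarithmic derivative of $g/\sqrt{1-g^2}$ is $-w$. Consequently
\begin{equation}\label{eqformula}
\frac{g(r)}{\sqrt{1-g^2(r)}}=\frac{x}{\sqrt{1-x^2}}\exp\Big(-\int_0^rw\,ds\Big)\le\frac{x}{\sqrt{1-x^2}}\,\frac{\sqrt b\,r}{\sinh(\sqrt b\,r)}.
\end{equation}

Let $f=-wg$. By Proposition \ref{propriccati}, $(f,g)$ is a $\mathcal C^1$ solution of \eqref{eqrad} with $f(0)=0$. From \eqref{eqtrap} and \eqref{eqformula} we obtain \eqref{eqexplicit}, and in particular $0<-f\le kg$ for $r>0$. Thus $-f$ and $g$ are positive for $r>0$ and are $O(re^{-\sqrt b\,r})$ at infinity. Since $K_{a,b}^2\le\frac b2\cdot\frac{2a-b}{2a}<b$, the estimate \eqref{eqdecay} follows. \hfill$\square$

\section{Qualitative properties of ground states}\label{qualitative}

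The computations in \cite[Section 4]{ER} indicate that $g^2$ develops a plateau of Saxon--Woods type when $2b/a$ is close to $1$. This regime is studied in \cite[Theorem 1.2]{BLR}, where the local convergence of $g$ to $1$ and the asymptotics of the mass are proved. We only point out that the shape can be read directly from the bounds above.

\begin{prop}
Let $2b<a<4b$, and let $g$ be as in Step $3$. There is a unique $\rho>0$ with $g^2(\rho)=1/2$, and
$$
\rho\ge\frac{1}{\sqrt{2a}}\log\frac{2b}{a-2b}.
$$
If $b$ is fixed and $a\to2b$, then, locally uniformly in $t\in\mathbb R$,
$$
g^2(\rho+t)\longrightarrow\frac{1}{1+e^{2\sqrt b\,t}}.
$$
\end{prop}

\begin{proof}
The inequality $H_x(0)\ge0$ gives $x^2\ge2b/a>1/2$. As $g$ decreases strictly to $0$, the radius $\rho$ exists and is unique. By \eqref{eqformula},
$$
\frac{g^2(r)}{1-g^2(r)}=\exp\Big(-2\int_\rho^rw\,ds\Big).
$$
Taking $r=0$ and using $w\le k$, we find $2b/(a-2b)\le e^{2k\rho}$, which is the lower bound. Hence $\rho\to+\infty$ as $a\to2b$. By \eqref{eqtrap}, $\sqrt b-1/r\le w(r)\le\sqrt{a/2}$. Therefore $w(\rho+t)\to\sqrt b$ locally uniformly in $t$, and the limit follows.
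\end{proof}

\end{document}
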